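\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}

\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{String theory amplitudes and Taylor series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Saha--Sinha expansions of string amplitudes, in the general form due to Rosengren. They follow from Euler's beta integral and the fact that a symmetric function is determined by half of its Taylor coefficients.
\end{abstract}

\maketitle

\section{Introduction}

The Veneziano amplitude for open strings \cite{v} is built from the beta function, and the Virasoro--Shapiro amplitude for closed strings \cite{sh,vi} is a similar quotient of gamma functions. These functions are symmetric, but their classical partial fraction expansions are not. For the beta function, the expansion is
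\begin{equation}\label{classical}
\frac{\Gamma(x_1)\Gamma(x_2)}{\Gamma(x_1+x_2)}=\sum_{k=0}^\infty\frac{(1-x_2)_k}{k!}\cdot\frac1{x_1+k},\qquad \Re(x_2)>0,
\end{equation}
where $(a)_k=a(a+1)\dotsm(a+k-1)$. Guided by quantum field theory, Saha and Sinha \cite{ss} found the symmetric version
\begin{multline}\label{sahasinha}
\frac{\Gamma(x_1)\Gamma(x_2)}{\Gamma(x_1+x_2)}\\
=\sum_{k=0}^\infty\frac1{k!}\left(1-\lambda+\frac{(x_1-\lambda)(x_2-\lambda)}{\lambda+k}\right)_k\left(\frac1{x_1+k}+\frac1{x_2+k}-\frac1{\lambda+k}\right),
\end{multline}
valid for any $\lambda$ with $\Re(\lambda)>0$, together with two analogues for closed strings.

Rosengren \cite{r} proved and generalized all three identities. His main results are Corollaries 3.1, 4.1 and 5.1 of that paper, which appear below with the same numbers. He first develops partial fractions for symmetric rational functions and applies them to truncations of the amplitudes. He then removes the truncation by Tannery's theorem, which calls for estimates of four sums, uniformly in the summation index and the truncation parameter.

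Another approach uses dispersion relations, that is, Cauchy's theorem. Direct derivations of the relevant relations are given by Bhat, Saha and Sinha \cite{bss} and, in a geometric setting, by Elias Mir\'o et al.\ \cite{eggz}. These derivations take a bound on the amplitude at infinity as a hypothesis. The poles of the gamma quotients accumulate at infinity, so a complete proof along these lines must select contours between the poles and estimate the amplitude on them.

Our aim is to prove Rosengren's three results, on their full domains, with neither truncations nor contours. We expand both sides in Taylor series at $x_1=x_2=\lambda$. The $k$-th terms of \eqref{classical} and \eqref{sahasinha} turn out to have the same coefficient of $(x_1-\lambda)^m(x_2-\lambda)^n$ whenever $m\geq n$. As both sums are symmetric, they are equal. The same argument works for closed strings. The only summation formula that we need is the classical one behind \eqref{classical}, and the only estimate is the one showing that the series converge.

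Two ingredients have precedents in physics. Imposing symmetry on the Taylor coefficients of an expansion such as \eqref{classical} is how one obtains the null constraints of \cite{cv,twz}. Moreover, Song \cite{so} removes unwanted monomials from a dispersion relation by changing the argument of the numerator, and writes the discarded part as a difference quotient. Proposition \ref{main}(b) is a computation of that kind. Song's argument, which is adapted in \cite{ss}, starts from a dispersion relation that is already symmetric. The point of the present proof is that the elementary one-variable expansion suffices.

\section{Taylor expansions of symmetric functions}

We first explain the idea formally. In the Taylor series of $y^n/(x+b)$, the monomials $x^my^n$ with $m\geq n$ add up to $(-xy/b)^n/(x+b)$, and the one with $m=n$ is $(-xy/b)^n/b$. Hence, the corresponding parts of $F(x,y)=\sum_k R_k(y)/(x+b_k)$ are
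$$\sum_k\frac{R_k(-xy/b_k)}{x+b_k}\qquad\text{and}\qquad\sum_k\frac{R_k(-xy/b_k)}{b_k}.$$
If $F$ is symmetric, the part with $m\leq n$ is found by interchanging $x$ and $y$. Adding the two halves and subtracting the diagonal gives
$$F(x,y)=\sum_kR_k(-xy/b_k)\left(\frac1{x+b_k}+\frac1{y+b_k}-\frac1{b_k}\right).$$
After a shift of the variables by $\lambda$, this turns \eqref{classical} into \eqref{sahasinha}.

We now give a precise version, which also covers closed strings. Fix $\lambda\notin\mathbb Z_{\leq0}$ and consider functions of $(x_1,x_2)$ that are analytic near $(\lambda,\lambda)$. Let $\omega$ be such a function with $\omega(\lambda,\lambda)\neq0$, and put
\begin{equation}\label{coord}
q=(x_1-\lambda)\,\omega,\qquad y=x_2-\lambda,\qquad p=qy.
\end{equation}
Then $q$ and $y$ are local coordinates. We take $\omega=1$ except in \S\ref{symsec}.

We write $f\equiv g$ if the Taylor series of $f-g$ contains only monomials $q^my^n$ with $m<n$. For instance,
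\begin{equation}\label{null}
y\,G(y,p)\equiv0
\end{equation}
whenever $G$ is analytic at the origin. Series of analytic functions that converge uniformly near $(\lambda,\lambda)$ can be differentiated termwise, so such series are congruent if their terms are.

\begin{proposition}\label{main}
Let $c$, $h$ and $\rho$ be functions of one variable, analytic at $0$, with $c(0)\neq0$.
\begin{enumerate}
\item[(a)] If $f\equiv g$, and both $f$ and $g$ are symmetric in $x_1$ and $x_2$, then $f=g$.
\item[(b)] We have
$$\frac{h(y)\,\rho\big(y\,c(y)\big)}{q-c(y)}\equiv\frac{h(y)\,\rho(p)}{q-c(y)}.$$
\item[(c)] For $k=0,1,2,\dots$, we have
$$\rho(p)\left(\frac1{x_2+k}-\frac1{\lambda+k}\right)\equiv0.$$
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), suppose that $f-g$ is divisible by $y^n$. By symmetry, it is divisible by $(x_1-\lambda)^n$, that is, by $q^n$. Since $f-g\equiv0$, it is then divisible by $y^{n+1}$. By induction from $n=0$, it is divisible by every power of $y$, so it vanishes.

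For (b), the function $\Delta(v,w)=(\rho(v)-\rho(w))/(v-w)$ is analytic at the origin. Since $p-y\,c(y)=y\,(q-c(y))$, the two sides differ by $y\,h(y)\,\Delta(p,y\,c(y))$. This has the form \eqref{null}.

The expression in (c) is $-y\,\rho(p)/\big((\lambda+k)(\lambda+k+y)\big)$, which also has the form \eqref{null}.
\end{proof}

In each of the next three sections, we use Proposition \ref{main} to prove an identity for $(x_1,x_2)$ near $(\lambda,\lambda)$ and for parameters in a convenient open set. In the Appendix, we check that all the series converge locally uniformly. This allows us to sum congruences and to extend the identities by analytic continuation. In the final statements all variables are complex, and it is understood that the terms are defined. In particular, $\lambda\notin\mathbb Z_{\leq0}$.

\section{The open string expansion}\label{opensec}

Let
$$g_\alpha(x)=\frac{\Gamma(x)}{\Gamma(x+\alpha)},\qquad r_k(\alpha)=\frac{(-1)^k}{k!\,\Gamma(\alpha-k)}=\frac{(1-\alpha)_k}{k!\,\Gamma(\alpha)}.$$
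Suppose that $\Re(\alpha)>1$, so that $\sum_k|r_k(\alpha)|<\infty$ by \eqref{bound}. Integrating the binomial series termwise in Euler's beta integral gives
\begin{equation}\label{euler}
g_\alpha(x)=\frac1{\Gamma(\alpha)}\int_0^1\tau^{x-1}(1-\tau)^{\alpha-1}\,d\tau=\sum_{k=0}^\infty\frac{r_k(\alpha)}{x+k}
\end{equation}
for $\Re(x)>0$. The outer members are analytic for $x\notin\mathbb Z_{\leq0}$, so they agree there.

Assume that $\Re(\lambda+a)>1$. Taking $\alpha=a+x_2$, we have near $(\lambda,\lambda)$
\begin{equation}\label{openone}
\frac{\Gamma(x_1)\Gamma(x_2)}{\Gamma(x_1+x_2+a)}=\sum_{k=0}^\infty\frac{R_k(x_2)}{x_1+k},\qquad R_k(z)=\Gamma(z)\,r_k(a+z).
\end{equation}
Let $\omega=1$ and write
\begin{equation}\label{mu}
\mu_k=\lambda-\frac{p}{\lambda+k}=\lambda-\frac{(x_1-\lambda)(x_2-\lambda)}{\lambda+k}.
\end{equation}
For any function $R$ analytic at $\lambda$, we can apply parts (b) and (c) of Proposition~\ref{main} with $h=1$, $c=-(\lambda+k)$ and $\rho(v)=R(\lambda-v/(\lambda+k))$. This gives
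\begin{equation}\label{step}
\frac{R(x_2)}{x_1+k}\equiv\frac{R(\mu_k)}{x_1+k}\equiv R(\mu_k)\left(\frac1{x_1+k}+\frac1{x_2+k}-\frac1{\lambda+k}\right).
\end{equation}
Take $R=R_k$ and sum over $k$. The sum on the left is symmetric by \eqref{openone}, and the sum on the right is symmetric term by term. By Proposition \ref{main}(a), they are equal. Analytic continuation gives the first result.

\begin{corollary}\label{opencor}
If $\Re(\lambda+a)>0$ and $\mu_k$ is given by \eqref{mu}, then
\begin{equation}\label{open}
\frac{\Gamma(x_1)\Gamma(x_2)}{\Gamma(x_1+x_2+a)}
=\sum_{k=0}^\infty\frac{(-1)^k\,\Gamma(\mu_k)}{k!\,\Gamma(\mu_k+a-k)}\left(\frac1{x_1+k}+\frac1{x_2+k}-\frac1{\lambda+k}\right).
\end{equation}
\end{corollary}

When $a=0$, we have $R_k(z)=(1-z)_k/k!$ and obtain \eqref{sahasinha}.

\section{The asymmetric closed string expansion}\label{asymsec}

From now on, $x_3=s-x_1-x_2$, where $s$ is a parameter. Consider
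\begin{equation}\label{F}
F=\frac{\Gamma(x_1)\Gamma(x_2)\Gamma(x_3)}{\Gamma(t-x_1)\Gamma(t-x_2)\Gamma(u+x_1+x_2)}
=\frac{\Gamma(x_2)}{\Gamma(t-x_2)}\,g_{u+x_2}(x_1)\,g_{t-s+x_2}(x_3),
\end{equation}
which is symmetric in $x_1$ and $x_2$. We work near $(\lambda,\lambda)$ and assume for the moment that
\begin{equation}\label{generic}
\Re(\lambda+u)>1,\qquad\Re(\lambda+t-s)>1,\qquad\lambda,\ s-\lambda,\ s-2\lambda,\ s-3\lambda\notin\mathbb Z.
\end{equation}

For $\Re(\alpha),\Re(\beta)>1$, multiplying two copies of \eqref{euler} gives
\begin{align*}
g_\alpha(x_1)g_\beta(x_3)&=\sum_{j,k=0}^\infty\frac{r_j(\alpha)r_k(\beta)}{x_1+x_3+j+k}\left(\frac1{x_1+j}+\frac1{x_3+k}\right)\\
&=\sum_{j=0}^\infty\frac{r_j(\alpha)\,g_\beta(x_1+x_3+j)}{x_1+j}+\sum_{k=0}^\infty\frac{r_k(\beta)\,g_\alpha(x_1+x_3+k)}{x_3+k},
\end{align*}
where the inner sums were evaluated by \eqref{euler}. Both double series converge absolutely, since \eqref{generic} keeps the denominators bounded away from $0$. As $x_1+x_3=s-x_2$, it follows that
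\begin{equation}\label{closedone}
F=\sum_{k=0}^\infty\left(\frac{A_k(x_2)}{x_1+k}+\frac{C_k(x_2)}{x_3+k}\right),
\end{equation}
where, with $z'=s+k-z$,
\begin{align*}
A_k(z)&=\frac{\Gamma(z)\,r_k(u+z)\,g_{t-s+z}(z')}{\Gamma(t-z)}=\frac{(-1)^k\,\Gamma(z)\Gamma(z')}{k!\,\Gamma(t+k)\Gamma(t-z)\Gamma(u+z-k)},\\
C_k(z)&=\frac{\Gamma(z)\,r_k(t-s+z)\,g_{u+z}(z')}{\Gamma(t-z)}=\frac{(-1)^k\,\Gamma(z)\Gamma(z')}{k!\,\Gamma(t-z)\Gamma(t-z')\Gamma(u+s+k)}.
\end{align*}

The terms involving $A_k$ are covered by \eqref{step}. For the others, note that $C_k$ is invariant under $z\mapsto z'$. It is thus an even function of $z-(s+k)/2$, so we may write
\begin{equation}\label{rho}
C_k(z)=\rho_k\big((z-\lambda)(s+k-z-\lambda)\big).
\end{equation}
Here $\rho_k$ is meromorphic, and it is analytic at $0$ because $C_k(\lambda)$ is finite. With $\omega=1$, we have $x_3+k=c(y)-q$, where $c(y)=s+k-x_2-\lambda$. Hence, by Proposition \ref{main}(b),
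$$\frac{C_k(x_2)}{x_3+k}=\frac{\rho_k\big(y\,c(y)\big)}{c(y)-q}\equiv\frac{\rho_k(p)}{x_3+k}.$$
Altogether,
$$F\equiv\sum_{k=0}^\infty A_k(\mu_k)\left(\frac1{x_1+k}+\frac1{x_2+k}-\frac1{\lambda+k}\right)+\sum_{k=0}^\infty\frac{\rho_k(p)}{x_3+k}.$$
Both sides are symmetric in $x_1$ and $x_2$, so they are equal by Proposition \ref{main}(a). Finally, $\rho_k(p)=C_k(c_k^\pm)$, where
\begin{equation}\label{ck}
c_k^\pm=\frac{s+k}2\pm\sqrt{\frac{(s+k)^2}4+\lambda(x_1+x_2-s-k)-x_1x_2}
\end{equation}
are the roots of $(z-\lambda)(s+k-z-\lambda)=p$. Analytic continuation gives the second result.

\begin{corollary}\label{asymcor}
If $\Re(2\lambda-s+t+u)>0$ and $\mu_k$, $c_k^\pm$ are given by \eqref{mu} and \eqref{ck}, then
\begin{equation}\label{asym}
\begin{split}
&\frac{\Gamma(x_1)\Gamma(x_2)\Gamma(s-x_1-x_2)}{\Gamma(t-x_1)\Gamma(t-x_2)\Gamma(u+x_1+x_2)}\\
&\quad=\sum_{k=0}^\infty\frac{(-1)^k\,\Gamma(\mu_k)\Gamma(s+k-\mu_k)}{k!\,\Gamma(t+k)\Gamma(t-\mu_k)\Gamma(u+\mu_k-k)}\left(\frac1{x_1+k}+\frac1{x_2+k}-\frac1{\lambda+k}\right)\\
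&\qquad+\sum_{k=0}^\infty\frac{(-1)^k\,\Gamma(c_k^+)\Gamma(c_k^-)}{k!\,\Gamma(t-c_k^+)\Gamma(t-c_k^-)\Gamma(u+s+k)}\cdot\frac1{s+k-x_1-x_2}.
\end{split}
\end{equation}
\end{corollary}

The first closed string expansion of \cite{ss} is the case $s=0$, $t=u=1$.

\section{The symmetric closed string expansion}\label{symsec}

We keep the assumptions \eqref{generic} and specialize to $u=t-s$. Then $A_k=C_k$, so \eqref{closedone} becomes
\begin{equation}\label{symone}
F=\prod_{j=1}^3\frac{\Gamma(x_j)}{\Gamma(t-x_j)}=\sum_{k=0}^\infty C_k(x_2)\left(\frac1{x_1+k}+\frac1{x_3+k}\right).
\end{equation}
(This is a classical identity, a case of Dougall's ${}_5F_4$ summation \cite{aar}.) We now choose $\omega=x_3-\lambda$ in \eqref{coord}, which is allowed since $s\neq3\lambda$. Thus,
$$q=(x_1-\lambda)(x_3-\lambda),\qquad p=(x_1-\lambda)(x_2-\lambda)(x_3-\lambda).$$
Using $x_1+x_3=s-x_2$, we find that
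$$\frac1{x_1+k}+\frac1{x_3+k}=\frac{h(y)}{q-c(y)},$$
where
$$h(y)=s+2k-x_2,\qquad c(y)=-(\lambda+k)(s+k-x_2-\lambda).$$
Let $\rho(v)=\rho_k(-v/(\lambda+k))$, so that $\rho(y\,c(y))=C_k(x_2)$ by \eqref{rho}. Applying parts (b) and (c) of Proposition \ref{main} to each term of \eqref{symone} gives
$$F\equiv\sum_{k=0}^\infty\rho_k\left(-\frac p{\lambda+k}\right)\left(\frac1{x_1+k}+\frac1{x_3+k}+\frac1{x_2+k}-\frac1{\lambda+k}\right).$$
Once more, both sides are symmetric in $x_1$ and $x_2$, and hence equal. By \eqref{rho}, the coefficients are $C_k(\eta_k^\pm)$, where
\begin{equation}\label{eta}
\eta_k^\pm=\frac{s+k}2\pm\sqrt{\frac{(s+k-2\lambda)^2}4+\frac{(x_1-\lambda)(x_2-\lambda)(x_3-\lambda)}{\lambda+k}}
\end{equation}
are the roots of $(z-\lambda)(s+k-z-\lambda)=-p/(\lambda+k)$. Analytic continuation gives the third result. The parameter $t$ is called $u$ in \cite{r}.

\begin{corollary}\label{symcor}
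If $s=x_1+x_2+x_3$, $\Re(\lambda+t-s)>0$ and $\eta_k^\pm$ is given by \eqref{eta}, then
\begin{multline}\label{sym}
\frac{\Gamma(x_1)\Gamma(x_2)\Gamma(x_3)}{\Gamma(t-x_1)\Gamma(t-x_2)\Gamma(t-x_3)}\\
=\sum_{k=0}^\infty\frac{(-1)^k\,\Gamma(\eta_k^+)\Gamma(\eta_k^-)}{k!\,\Gamma(t+k)\Gamma(t-\eta_k^+)\Gamma(t-\eta_k^-)}\left(\sum_{j=1}^3\frac1{x_j+k}-\frac1{\lambda+k}\right).
\end{multline}
\end{corollary}

For $s=t=1$, the left-hand side is the Virasoro--Shapiro amplitude, and the coefficients simplify to $(1-\eta_k^\pm)_k^2/(k!)^2$.

\section*{Appendix. Convergence}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We treat the three cases together. Put $\kappa=\lambda+a$ in \S\ref{opensec}, and $\kappa=2\lambda-s+t+u$ in \S\ref{asymsec} and \S\ref{symsec} (where $u=t-s$). Let $\Omega$ be the set of values of $x_1$, $x_2$ and the parameters for which $\Re(\kappa)>0$ and $\lambda\notin\mathbb Z_{\leq0}$. It is a half-space with a locally finite family of complex hyperplanes removed, so it is connected. Each term in \eqref{open}, \eqref{asym} and \eqref{sym} is meromorphic on $\Omega$. The square roots cause no branching, since they enter only through products $1/\big(\Gamma(b+\sqrt v)\Gamma(b-\sqrt v)\big)$, which are entire in $(b,v)$, and their reciprocals.

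Recall that $\Gamma(k+z)/(k!\,k^{z-1})\to1$ as $k\to\infty$, locally uniformly in $z\in\mathbb C$ \cite[Ch.\ 1]{aar}. Hence,
\begin{equation}\label{bound}
r_k(\alpha)=\mathcal O(k^{-\Re(\alpha)}),\qquad g_\alpha(x+k)=\mathcal O(k^{-\Re(\alpha)}),
\end{equation}
locally uniformly in $\alpha$ and $x$. Fix a point of $\Omega$ and a number $\delta$ with $0<\delta<\Re(\kappa)$. The following estimates are uniform near that point. By \eqref{bound}, the relevant coefficients $R_k(z)$, $A_k(z)$, $C_k(z)$ are analytic and $\mathcal O(k^{-\delta})$ for large $k$, uniformly for $z$ in a fixed small disc around $\lambda$. This shows that \eqref{openone}, \eqref{closedone} and \eqref{symone} converge uniformly near $x_1=x_2=\lambda$.

In \eqref{open}, \eqref{asym} and \eqref{sym}, the same coefficients are evaluated either at $\mu_k=\lambda+\mathcal O(k^{-1})$ or at a root of
$$(z-\lambda)(s+k-z-\lambda)=v,$$
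with $v$ bounded. The two factors on the left have sum $s+k-2\lambda$ and bounded product, so one of them is $\mathcal O(k^{-1})$. Since $C_k$ takes the same value at both roots, we may again take $z=\lambda+\mathcal O(k^{-1})$. Thus, for large $k$, the argument $z$ lies in the disc above. The remaining factor in each term is $\mathcal O(k^{-1})$, so all but finitely many terms are analytic and $\mathcal O(k^{-1-\delta})$.

It follows that the three expansions converge absolutely and locally uniformly away from the poles of their terms, and that their sums are meromorphic on $\Omega$. For each choice of parameters in a non-empty open set, we have proved the identities near $x_1=x_2=\lambda$. By the identity theorem, applied first in $(x_1,x_2)$ and then in all variables, they hold throughout $\Omega$. This finishes the proofs of Corollaries \ref{opencor}, \ref{asymcor} and \ref{symcor}.

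\end{document}
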